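\documentclass[letterpaper,10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Honest Confidence Intervals for Arbitrary Linear Combinations in High Dimensions: Sharp Conditions and Optimal Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study honest inference on a linear combination $\alpha'\beta_0$ of the coefficients in an $s$-sparse regression with heteroskedastic errors and unknown design covariance. We show that a version of the desparsified conservative Lasso is uniformly asymptotically normal when $s\log p/\sqrt n\to0$, given slightly more than four moments. The dimension $p$ may grow like the exponential of a power of $n$, and neither $\alpha$ nor the inverse covariance matrix has to be sparse. We then find the length of the shortest honest interval for every $\alpha$, also when $s$ is far above $\sqrt n$. For any fixed $a\in(0,1)$, our bounds match up to constants when $s^{2+a}\le p\le n^{1/a}$, $s\le n^{1-a}$ and $s\to\infty$. They match up to a factor $n^{o(1)}$ for all polynomially growing $p\ge n^{1+a}$. This closes a polynomial gap between the known minimax upper and lower bounds.

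\noindent\textit{Keywords and phrases}: conservative Lasso, honest inference, heavy tails, linear functionals, minimax length, moment matching.

\noindent\textit{JEL codes}: C12, C13, C21.
\end{abstract}

\section{Introduction}

The desparsified Lasso of Zhang and Zhang (2014), van de Geer et al.\ (2014) and Javanmard and Montanari (2014) gives confidence intervals for regression coefficients when there are more covariates $p$ than observations $n$. For sub-gaussian covariates it requires the number $s$ of relevant variables to satisfy
\begin{equation}\label{sharp}
s\log p/\sqrt n\to0 .
\end{equation}
Cai, Cai and Guo (2021) extended the method to arbitrary linear combinations $\alpha'\beta_0$ under light tails.

Our starting point is Caner and Kock (2018). Their main theorem shows that the desparsified conservative Lasso gives honest gaussian inference on $\alpha'\beta_0$ with heteroskedastic errors and $r$ moments. They assume that $\Sigma^{-1}$ has sparse rows and that $p^{8/r}h\bar s/\sqrt n\to0$. Here $h$ counts the non-zero entries of $\alpha$, and $\bar s$ bounds the sparsity of the corresponding rows of $\Sigma^{-1}$. Thus $p$ grows at most polynomially, $h=o(\sqrt n)$, and $p\ge n$ requires $r>16$. Voltarelli and Oliveira (2026) recently obtained logarithmic dependence on $p$ under finite moments, for a single coefficient. They need $s=o(n^{1/2-1/q-1/r}/\log p)$, where $q$ and $r$ are moment indices, and a bound on the $\ell_1$-norm of a row of $\Sigma^{-1}$.

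Our first result, Theorem \ref{thm2}, shows that heavy tails need not cost any power of $n$. After a change in the penalty and in the desparsification step, (\ref{sharp}) suffices with $r>4$ moments. When $p\ge n$, the assumptions of Theorem \ref{thm2} are implied by those of Caner and Kock.

The natural next question is how short an honest interval can be for a given $\alpha$ and an arbitrary $s$. Cai and Guo (2017) answered this for $p\ge s^{2+a}$, when the non-zero entries of $\alpha$ have comparable size and either $h=O(s)$ or $h$ exceeds $s^2$ by a power of $p$. The best result for general $\alpha$ is due to Xie and Huang (2026), who study the associated testing problem in the gaussian model, also for $p\ge s^{2+a}$. Their bounds match up to logarithms when $s\log p=O(\sqrt n)$. For larger $s$ they can differ by a power of $n$. For example, if $s=n^{2/3}$ and $\alpha$ is a unit vector with $n$ equal non-zero entries, their upper bound is $n^{-1/3}$ and their lower bound is $n^{-1/2}$, up to logarithms. They give evidence that a polynomial improvement of the upper bound is computationally hard, and leave open whether one is statistically possible.

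Theorems \ref{thm3} and \ref{thm4} settle the minimax form of this question, including the logarithms. In the example, with $p=n^2$, the optimal length is $n^{-1/3}/\sqrt{\log n}$. The lower bound rests on the fact that a random sparse coefficient vector can imitate a dense one. The upper bound uses a nonlinear desparsification step. We also obtain the optimal exponent when $s>\sqrt p$, a case excluded in the papers above even for a single coefficient.

Section \ref{model} presents the model and the estimator, and Section \ref{desp} desparsifies it. Section \ref{inf} contains the main results and Section \ref{con} concludes. The proofs are in the appendix.

\section{The Model}\label{model}

\subsection{Notation}
For $z\in\R^n$ let $\|z\|_{n,q}=(n^{-1}\sum_i|z_i|^q)^{1/q}$ and $\|z\|_n=\|z\|_{n,2}$. For a random variable, $\|Z\|_{L^q}=(E|Z|^q)^{1/q}$. The number of non-zero entries of $v$ is $\|v\|_0$, and $v_T$ is $v$ with the entries outside $T$ set to zero. The Frobenius norm is $\|\cdot\|_F$, and $\TV$ is the total variation distance between the laws of its arguments. We abbreviate ``with probability approaching one'' to wpa1. The letters $c,C$ denote positive constants that may change from one occurrence to the next. Throughout, $n\to\infty$, $p\to\infty$, $1\le s\le p$, and $\lambda_0=\sqrt{\log p/n}$.

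\subsection{The model}
We observe
\[
Y=X\beta_0+u,\qquad \|\beta_0\|_0\le s,
\]
where the $n\times p$ matrix $X$ has rows $x_i'$ and columns $X_j$. Let $S_0$ be the support of $\beta_0$. Put $\Sigma=Ex_1x_1'$, $\Theta=\Sigma^{-1}$, $\hat\Sigma=X'X/n$, $\sigma_i^2=E(u_i^2|x_i)$ and $\Sigma_{xu}=n^{-1}\sum_iEx_ix_i'u_i^2$.

\medskip\noindent{\bf Assumption 1}. {\it The pairs $(x_i,u_i)$ are independent, the $x_i$ are identically distributed, and $E(u_i|x_i)=0$. For constants $r>4$ and $C_0\ge1$, we have $\|x_{1j}\|_{L^4}\le C_0$ and $\|u_i\|_{L^r}\le C_0$ for all $i,j$, and the eigenvalues of $\Sigma$ lie in $[1/C_0,C_0]$.}

\medskip
For the results that allow (\ref{sharp}) to fail we also use the condition
\begin{equation}\label{dir}
\|v'x_1\|_{L^r}\le C_0\|v\|_2\quad\text{for all }v\in\R^p.
\end{equation}

\subsection{The conservative Lasso with fourth-moment loadings}
Let $D$ be diagonal with entries $D_j=1\vee\|X_j\|_{n,4}$. Fix $M\ge54C_0^2$, set $\lambda_n=M\lambda_0$, and take any $\lambda_{prec}\ge\lambda_n$. Define
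\begin{equation}\label{cl}
\hat\beta\in\argmin_{\beta}\Big\{\|Y-X\beta\|_n^2+2\lambda_n\sum_{j=1}^p\hat w_jD_j|\beta_j|\Big\},\qquad
\hat w_j=\frac{\lambda_{prec}D_j}{|\hat\beta_{L,j}|\vee\lambda_{prec}D_j},
\end{equation}
where $\hat\beta_L$ solves the same problem with all weights equal to one. For $D=I_p$ this is the conservative Lasso of Caner and Kock (2018). The use of penalty loadings together with self-normalized sums goes back to Belloni et al.\ (2012).

\begin{thm}\label{thm1}
Let Assumption 1 hold. Suppose either that $s\lambda_0\to0$, or that (\ref{dir}) holds and $s\lambda_0^2\to0$. Then
\[
\|D(\hat\beta-\beta_0)\|_1=O_p(s\lambda_0),\qquad \|\hat\beta-\beta_0\|_2=O_p(\sqrt s\lambda_0).
\]
\end{thm}

\textbf{Remarks.}

1. The largest $D_j$ may be huge. This is harmless, because the proof only needs $\sum_{j\in S_0}D_j^2=O_p(s)$.

2. No $\ell_\infty$-bound on the first step is used, so $\lambda_{prec}$ need not depend on $\Theta$. The value $9\lambda_n/4$, which Caner and Kock use in practice, is allowed.

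\section{Desparsification}\label{desp}

Let $\|\alpha\|_2=1$. For any $g\in\R^n$,
\begin{equation}\label{dec}
\alpha'\hat\beta+g'(Y-X\hat\beta)/n-\alpha'\beta_0=g'u/n+(\alpha-X'g/n)'(\hat\beta-\beta_0).
\end{equation}
Instead of running nodewise regressions we choose $g$ directly. Given $\kappa_n\ge1$, let $\hat g$ minimize $\|g\|_n$ subject to
\begin{equation}\label{prog}
\|D^{-1}(X'g/n-\alpha)\|_\infty\le\kappa_n\lambda_n,\qquad \|g\|_{n,4}\le\kappa_n,\qquad \alpha'X'g/n\ge1/2 .
\end{equation}
This is a convex program that depends on the data only through $X$. If it is infeasible, set $\hat g=0$. The estimator and its variance estimate are
\[
\hat b=\alpha'\hat\beta+\hat g'(Y-X\hat\beta)/n,\qquad \hat\sigma^2=\frac1n\sum_{i=1}^n\hat g_i^2(Y_i-x_i'\hat\beta)^2 .
\]
The program adapts those of Javanmard and Montanari (2014) and Athey, Imbens and Wager (2018). Its last constraint is a version of the one introduced by Cai, Cai and Guo (2021). The factor $D^{-1}$ in (\ref{prog}) cancels the factor $D$ in Theorem \ref{thm1}.

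\medskip\noindent{\bf Assumption 2}.
\begin{itemize}
\item[a)] $2\|\alpha'\Theta x_1\|_{L^r}\le\kappa_n$, $\kappa_n^4=o(n^{1-4/r})$, and $\kappa_ns\log p/\sqrt n\to0$.
\item[b)] At least one of the following holds:

(i) $\sigma_i^2\ge1/C_0$ almost surely for all $i$;

(ii) $V_\alpha:=\alpha'\Theta\Sigma_{xu}\Theta\alpha\in[1/C_0,C_0]$ and $\kappa_n^{(r+4)/(r-4)}\|\Theta\alpha\|_1\lambda_0\to0$.
\end{itemize}
If the scalar $\alpha'\Theta x_1$ has a bounded $r$th moment, then $\kappa_n$ can be constant and a) reduces to (\ref{sharp}). Under (\ref{dir}), $\kappa_n=2C_0^2$ works for every unit vector $\alpha$. Alternative (i) puts no sparsity restriction on $\alpha$ or $\Theta$. Alternative (ii) allows the conditional variance to vanish.

\section{Inference}\label{inf}

\begin{thm}\label{thm2}
Uniformly over any set of pairs (law of the data, $\alpha$) on which Assumptions 1 and 2 hold uniformly,
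\[
\sup_{t\in\R}\Big|P\Big(\frac{\sqrt n(\hat b-\alpha'\beta_0)}{\hat\sigma}\le t\Big)-\Phi(t)\Big|\to0 .
\]
Hence $\hat b\pm z_{1-\delta/2}\hat\sigma/\sqrt n$ is asymptotically honest. Under b)(ii), $\hat\sigma^2=V_\alpha+o_p(1)$. If all $\sigma_i^2$ are bounded by a constant $\bar\sigma^2$, then $\hat\sigma^2\le\bar\sigma^2\alpha'\Theta\alpha+o_p(1)$. Both statements are uniform as well.
\end{thm}

\textbf{Remarks.}

1. Suppose $p\ge n$ and that Assumptions 1--3 of Caner and Kock (2018) hold, so that $r>16$. Their Assumptions 2a) and 2c) give $\|\alpha'\Theta x_1\|_{L^r}\le C\sqrt h$ and $\|\Theta\alpha\|_1\le C\sqrt{h\bar s}$. Take $\kappa_n\asymp\sqrt h$. Their 3a) gives $\kappa_ns\log p/\sqrt n\to0$. Their 3b) gives $h^2=o(n^{1-4/r})$ and
\[
\kappa_n^{(r+4)/(r-4)}\|\Theta\alpha\|_1\lambda_0\le Ch\bar s\,p^{4/(r-4)}\lambda_0\to0 ,
\]
because $4/(r-4)<8/r$. Their eigenvalue conditions bound $V_\alpha$ above and below. So our assumptions hold, for a large enough $C_0$. Note that our conclusion concerns the modified estimator.

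2. Theorem \ref{thm2} removes the factor $n^{-1/q-1/r}$ from the sparsity condition of Voltarelli and Oliveira (2026). Their results also cover singular $\Sigma$, approximation errors, and errors with between two and four conditional moments. We do not treat these cases.

\subsection{The optimal length}

Let $\cP$ be the set of laws with $\|\beta_0\|_0\le s$ that satisfy Assumption 1, (\ref{dir}) and $\sigma_i^2\le C_0$. Let $\cG$ be the set of laws with $\|\beta_0\|_0\le s$ and independent $x_i\sim N(0,\Sigma)$, $u_i\sim N(0,\sigma^2)$, where $\sigma^2\in[1/2,1]$ and the eigenvalues of $\Sigma$ lie in $[1/2,2]$. We take $C_0$ so large that $\cG\subset\cP$. Fix $\delta\in(0,1/2)$. For a class $\mathcal F$ define
\[
L(\alpha,\mathcal F)=\inf\Big\{\sup_{\mathcal F}E\,\mathrm{diam}(I):\ I\text{ is an interval estimator with }\inf_{\mathcal F}P(\alpha'\beta_0\in I)\ge1-\delta\Big\}.
\]
Both classes are invariant under permutations and sign changes of the covariates. From now on we therefore assume $\alpha_1\ge\dots\ge\alpha_p\ge0$. Put $\alpha_j=0$ for $j>p$ and $\|\alpha\|_{(k)}=(\sum_{j\le k}\alpha_j^2)^{1/2}$. Let
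\[
\rho=1+\frac{s\log p}{\sqrt n},\qquad m=s\vee\Big\lfloor\frac{s^2}{\rho^2\log(e\rho)}\Big\rfloor,\qquad
\ell(x)=\begin{cases}1/\sqrt{\log(e/x)},&x\le1,\\ \sqrt{\log(ex)},&x>1,\end{cases}
\]
and
\begin{equation}\label{rate}
R(\alpha)=\rho\|\alpha\|_{(m)}+s\max_{j>m}\alpha_j\,\ell(j/s^2).
\end{equation}
In the next two theorems $a\in(0,1)$ is fixed, $s\to\infty$ and $s\log p=o(n)$. The bounds hold for all large $n$ and all unit vectors $\alpha$.

\begin{thm}\label{thm3}
(i) If $p\ge s^{2+a}$, then $L(\alpha,\cG)\ge cR(\alpha)/\sqrt n$, where $c>0$ depends only on $a$ and $\delta$.

(ii) If $p\ge n^{1+a}$, then $L(\alpha,\cG)\ge n^{-\epsilon}R(\alpha)/\sqrt n$ for every fixed $\epsilon>0$.
\end{thm}

\begin{thm}\label{thm4}
(i) $L(\alpha,\cP)\le C\big(\rho\|\alpha\|_{(m)}+s\alpha_{m+1}\sqrt{\log p}\big)/\sqrt n\le C(\log p)R(\alpha)/\sqrt n$.

(ii) If $p\le n^{1/a}$, $s\le n^{1-a}$ and $r\ge24/a^2$, then $L(\alpha,\cP)\le CR(\alpha)/\sqrt n$.

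\noindent The constants depend only on $C_0,r,a$ and $\delta$.
\end{thm}

The following corollary is immediate.

\begin{corollary}\label{cor1}
Let $s\to\infty$, $s\le n^{1-a}$, $s^{2+a}\le p\le n^{1/a}$ and $r\ge24/a^2$. Then, uniformly in $\alpha$,
\[
L(\alpha,\cG)\asymp L(\alpha,\cP)\asymp R(\alpha)/\sqrt n .
\]
\end{corollary}

If $\alpha$ has $h$ equal non-zero entries, then in this range (\ref{rate}) simplifies to
\[
R(\alpha)\asymp\min\Big\{1+\frac{s\log p}{\sqrt n},\ \frac{s}{\sqrt h}\,\ell(h/s^2)\Big\}.
\]
For such $\alpha$, honest intervals of length $O(n^{-1/2})$ exist exactly when $s=O(\sqrt n/\log p+\sqrt h)$. The next result shows that even the little-$o$ in (\ref{sharp}) is needed in Theorem \ref{thm2}.

\begin{corollary}\label{cor2}
Let $p\ge n^{1+a}$, and let $\alpha$ be any sequence of unit vectors with $h=o(n/\log^2p)$ non-zero entries. Then (\ref{sharp}) is necessary and sufficient for the existence of statistics $\tilde b,\tilde\sigma$ such that, uniformly over $\cG$, $0<\tilde\sigma\le C$ wpa1 and $\sqrt n(\tilde b-\alpha'\beta_0)/\tilde\sigma\stackrel{d}{\to}N(0,1)$.
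\end{corollary}

We now outline the proofs and the origin of their ingredients. The lower bound has two parts. First, unknown correlation with a hidden set of covariates can conceal a shift of $\beta_0$ of norm about $s\log p/n$ (Lemma \ref{hide}). This device is from Ren et al.\ (2015) and Cai and Guo (2017). Sparsity of $\beta_0$ would seem to restrict it to $s$-sparse shifts. Second, Lemma \ref{imit} lifts this restriction by replacing a dense shift with a sparse compound Poisson vector. The lemma uses moment matching, as in Cai and Low (2011). The resulting factor $1/\sqrt{\log}$ also appears in the estimation of a null distribution; see Cai and Jin (2010) and Kotekal and Gao (2025). The terms $j>s^2$ in (\ref{rate}) are those of the sequence model; see Collier, Comminges and Tsybakov (2017) and Xie and Huang (2025).

When $s>\sqrt p$, the first device is replaced by Lemma \ref{dense}. That lemma is a variant of an impossibility result of Verzelen and Gassiat (2018), and we give a short proof of it.

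Theorem \ref{thm4}(i) desparsifies the large entries of $\alpha$ and plugs in for the others, as Xie and Huang (2026) do in the gaussian model. Part (ii) replaces the plug-in term by a nonlinear correction, built from the same signed measure as the lower bound.

\section{Conclusion}\label{con}

With fourth-moment loadings, the desparsified conservative Lasso is honest under the same sparsity condition as in the gaussian model. No estimator can relax that condition for linear combinations of $o(n/\log^2p)$ coefficients when $p\ge n^{1+a}$. Beyond it, the optimal length is described by (\ref{rate}).

Several questions remain. When $p$ is smaller than $s^{2+a}$ we determine the exponent but not the logarithms, and we do not treat $p\asymp n$ in that range. The estimator behind Theorem \ref{thm4}(ii) uses $s$, and we do not claim that it can be computed in polynomial time. Our bounds concern worst-case length. They do not settle the adaptive problem of Xie and Huang (2026) when the true vector is much sparser than $s$.

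\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thelemma}{A.\arabic{lemma}}
\section*{Appendix}

Appendix A collects auxiliary lemmas and Appendix B proves the main results. The proof of Theorem \ref{thm4}(ii) is in Appendix C. We always argue along an arbitrary sequence of admissible laws and vectors $\alpha$, which gives the uniformity claimed.

\subsection*{Appendix A -- auxiliary lemmas}

For independent $Z_i$ and $q>1$, the von Bahr--Esseen and Marcinkiewicz--Zygmund inequalities give
\begin{equation}\label{mz}
\Big\|\frac1n\sum_i(Z_i-EZ_i)\Big\|_{L^q}\le C_qn^{-\min(1-1/q,\,1/2)}\max_i\|Z_i\|_{L^q}.
\end{equation}
In particular $\|u\|_{n,4}\le2C_0$ wpa1. The first lemma is a standard symmetrization bound.

\begin{lemma}\label{sn}
Let the $Z_i$ be independent with $\sum_iEZ_i^2\le B^2$, and let $t\ge1$. With probability at least $1-4e^{-t}$,
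\[
\Big|\sum_i(Z_i-EZ_i)\Big|\le5\sqrt t\,\Big(B+\big(\textstyle\sum_iZ_i^2\big)^{1/2}\Big).
\]
\end{lemma}
\begin{proof}
Let $\tilde Z$ be an independent copy of $Z$. With probability at least $1/2$, both $|\sum(\tilde Z_i-EZ_i)|\le2B$ and $\sum\tilde Z_i^2\le4B^2$. If this happens and the asserted bound fails, then $|\sum(Z_i-\tilde Z_i)|>\sqrt{2t}\,\|Z-\tilde Z\|_2$. The differences are independent and symmetric. Hoeffding's inequality, applied conditionally on their absolute values, bounds the probability of this event by $2e^{-t}$.
\end{proof}

Suppose the pairs $(x_i,z_i)$ are independent and $\|z_i\|_{L^4}\le\kappa$. Taking $t=3\log p$ and using the Cauchy--Schwarz inequality, we get for each $j$, with probability at least $1-4p^{-3}$,
\begin{equation}\label{sn2}
|X_j'z-EX_j'z|/n\le9\lambda_0\big(C_0\kappa+D_j\|z\|_{n,4}\big).
\end{equation}

\begin{lemma}\label{bern}
For each integer $K\ge1$ and $\omega>0$ there is an odd signed measure $\Delta$ on $[-\omega,\omega]$ with $|\Delta|(\R)\le1$ such that $\int P\,d\Delta=(\omega/K)P'(0)$ for all polynomials $P$ of degree at most $K$.
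\end{lemma}
\begin{proof}
Bernstein's inequality gives $(\omega/K)|P'(0)|\le\max_{[-\omega,\omega]}|P|$. Apply the Hahn--Banach and Riesz theorems, and take the odd part of the resulting measure.
\end{proof}

\begin{lemma}\label{herm}
Let $\psi$ have Fourier transform $e^{-\|y\|_2^2/2}\sum_l\langle B_l,y^{\otimes l}\rangle$, where $B_l$ is a tensor of order $l$. Then $(\int|\psi|)^2\le\sum_ll!\|B_l\|_F^2$.
\end{lemma}
\begin{proof}
Let $\phi$ be the standard normal density and $H_l=(-1)^l\nabla^l\phi/\phi$ the Hermite tensors. Then $\psi/\phi=\sum_l(-\ii)^l\langle B_l,H_l\rangle$. The terms are orthogonal in $L^2(\phi)$, with squared norms at most $l!\|B_l\|_F^2$. Finally, $(\int|\psi|)^2\le\int|\psi|^2/\phi$.
\end{proof}

Below, $\xi$ denotes a standard normal vector independent of everything else.

\begin{lemma}[Sparse imitation of a dense vector]\label{imit}
Fix an integer $K\ge1$ and a vector $\bar t$ with non-negative entries. For every $t$ with $|t_j|\le\bar t_j$ there is a random vector $\theta(t)$ with independent entries such that
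\[
E\theta(t)=t,\qquad \Var\theta_j(t)\le K^{3/2}\bar t_j,\qquad P(\theta_j(t)\ne0)\le3\sqrt K\,\bar t_j .
\]
Moreover, for every matrix $U$ whose columns satisfy $\|U_j\|_2\le1$,
\begin{equation}\label{imitTV}
\TV\big(U\theta(t)+\xi,\ Ut+U\theta(0)+\xi\big)\le2e^{-K/4}\Big(\sum_{j,k}\bar t_j\bar t_k|U_j'U_k|\Big)^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
Take $\Delta$ from Lemma \ref{bern} with $\omega=\sqrt K/3$, and let $m_l=\int x^ld\Delta$. Then $m_1=1/(3\sqrt K)$, the other $m_l$ with $0\le l\le K$ vanish, and
\[
\sum_{l>K}m_l^2/l!\le\sum_{l>K}(e\omega^2/l)^l\le\sum_{l>K}e^{-l}\le e^{-K}.
\]
Let $\theta_j(t)$ be compound Poisson with the non-negative L\'evy measure $3\sqrt K(\bar t_j|\Delta|+t_j\Delta)$. Since $\Delta$ is odd and $|\Delta|$ is even, the first three claims follow.

For $\tau\in[0,1]$ let $V_\tau=U(\theta(\tau t)-\tau t)$, and let $f_\tau$ be the density of $V_\tau+\xi$. Its characteristic function satisfies
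\[
\partial_\tau\hat f_\tau(y)=\hat f_\tau(y)\sum_jt_j\Big(3\sqrt K\int e^{\ii xU_j'y}d\Delta(x)-\ii U_j'y\Big)
=\hat f_\tau(y)\sum_{l>K}\langle B_l,y^{\otimes l}\rangle,
\]
where $B_l=3\sqrt K\,\ii^l(m_l/l!)\sum_jt_jU_j^{\otimes l}$. Hence $f_1-f_0=\int_0^1E\psi(\cdot-V_\tau)d\tau$, with $\psi$ as in Lemma \ref{herm}. That lemma gives
\[
\Big(\int|f_1-f_0|\Big)^2\le9K\sum_{l>K}\frac{m_l^2}{l!}\sum_{j,k}t_jt_k(U_j'U_k)^l\le9Ke^{-K}\sum_{j,k}\bar t_j\bar t_k|U_j'U_k| .
\]
Since $\sqrt Ke^{-K/4}\le1$, (\ref{imitTV}) follows.
\end{proof}

Call a sequence $\tau_n$ \emph{$\varepsilon$-hidden} if there are two priors, labelled $\pm$, and a sequence of numbers $x_0$ with these properties:
\begin{itemize}
\item wpa1 under prior $\pm$, the law of the data is in $\cG$ and $\pm(\alpha'\beta_0-x_0)\ge\tau_n$;
\item the two mixture laws of the data are at total variation distance at most $\varepsilon+o(1)$.
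\end{itemize}
Condition the priors on the first property. Under the $+$ mixture, an honest interval then meets both $[x_0+\tau_n,\infty)$ and $(-\infty,x_0-\tau_n]$ with probability at least $1-2\delta-\varepsilon-o(1)$. Therefore
\begin{equation}\label{lecam}
L(\alpha,\cG)\ge2\tau_n(1-2\delta-\varepsilon-o(1)).
\end{equation}

\begin{lemma}\label{hide}
Let $s\to\infty$, $s\log p=o(n)$ and $p\ge s^{2+a}$. Put $k=\lfloor s/5\rfloor$ and $q=\lfloor p/2\rfloor$. Let $d\in\R^q$ satisfy $\|d\|_2\le as\log p/(48\sqrt n)$. Let $\theta^\pm\in\R^q$ be random, with $\|\theta^\pm\|_2^2=o_p(n)$ and, wpa1, $\|\theta^\pm\|_0\le3k$ and $\pm\sum_{j\le q}\alpha_j\theta_j^\pm\ge\mu>0$. If
\[
\TV(\theta^+-d+\xi,\ \theta^-+d+\xi)\le\varepsilon+o(1),
\]
then $\mu/(4\sqrt n)$ is $\varepsilon$-hidden, with $x_0=0$.
\end{lemma}
\begin{proof}
Let $H=\{1,\dots,q\}$ and $N=H^c$. Choose $q'\ge p/5$ disjoint pairs in $N$. On the $l$th pair choose a unit vector $f_l$ orthogonal to $\alpha$. Let $J$ be a uniform $k$-subset of $\{1,\dots,q'\}$, independent of $\theta^\pm$, and put
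\[
\nu=\frac{\sqrt a\,\lambda_0}4\sum_{l\in J}f_l,\qquad\gamma=\frac{\theta^\pm\mp d}{2\sqrt n},\qquad w=\frac{\pm d}{2\sqrt n\|\nu\|_2^2}.
\]
The vector $w$ does not depend on $J$, and $\|w\|_2\le1$ for large $n$. Given these parameters, generate each observation from independent standard normal $y,Z_H,Z_N$ by
\[
x_H=\gamma y+Z_H,\qquad x_N=\nu(y-w'x_H)+Z_N .
\]
Completing the square in $y$ in the joint density shows that the regression of $y$ on $x$ has
\[
\sigma^2=(1+\|\gamma\|_2^2+\|\nu\|_2^2)^{-1},\qquad
\beta_0=\sigma^2\big(\gamma+\|\nu\|_2^2w,\ \nu\big)=\sigma^2\big(\theta^\pm/(2\sqrt n),\ \nu\big).
\]
Since $\|\gamma\|_2+\|\nu\|_2=o_p(1)$, we have $\sigma^2\to1$ and $\Sigma-I_p\to0$ in operator norm, in probability. Also $\alpha'\nu=0$, and $\|\beta_0\|_0\le5k\le s$ wpa1. This gives the first property.

Condition on $\theta^\pm,Y,X_H$, and let $T=Y-X_Hw$. Wpa1 $\|T\|_2^2\le4n$. On this event, one plus the $\chi^2$-divergence of $X_N=T\nu'+Z_N$ from $Z_N$ equals
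\[
E\exp(\|T\|_2^2\,\nu'\tilde\nu)\le Ep^{a|J\cap\tilde J|/4}\le(1+kp^{a/4}/q')^k\le\exp(s^2p^{a/4-1})\to1 .
\]
Here the tilde marks an independent copy, and the second inequality is Hoeffding's comparison of sampling without and with replacement. So, at a cost of $o(1)$ in total variation, $X_N$ may be replaced by independent noise. Given $Y$, the statistic
\[
X_H'Y/\|Y\|_2=\frac{\|Y\|_2}{2\sqrt n}(\theta^\pm\mp d)+\xi
\]
is then sufficient. Wpa1 the factor in front is at most one. The statistic can then be generated from $\theta^\pm\mp d+\xi$ by rescaling and adding noise, which gives the second property.
\end{proof}

\begin{lemma}\label{dense}
Fix $\epsilon>0$. Let $q=\lceil n^{1+\epsilon}\rceil$ and $p\ge n+2q$. There are constants $z_-<z_+$ and $C$, and two priors on gaussian regressions with coefficient vector $b$, whose mixture laws for $n$ observations are at distance $o(1)$. Under prior $\pm$ we have $\alpha'b=(z_\pm+o_p(1))\|\alpha\|_{(n)}$. Wpa1, the eigenvalues of $\Sigma$ lie in $[1/2,2]$, the error variance is at most one, and
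\[
|b_j|\le\bar b_j:=\begin{cases}\alpha_j/\|\alpha\|_{(n)},&j\le n,\\ C\sqrt{\log n/q},&n<j\le n+2q,\\0,&j>n+2q.\end{cases}
\]
\end{lemma}
\begin{proof}
Let $H=\{1,\dots,n\}$ and $w=(\alpha_j)_{j\in H}/\|\alpha\|_{(n)}$. Split the next $2q$ coordinates into pairs, and on each pair choose a unit vector orthogonal to $\alpha$. Let $\tilde x\in\R^q$ be the components of $x$ along these vectors. We take $y$, $x_H$ and the components of $x$ orthogonal to all these directions to be independent standard normal.

Fix an integer $J\ge2/\epsilon$ and a small constant $\eta>0$. Put $c_l=(-1)^l\binom Jl2^{-J}$ for $0\le l\le J$, so that $\sum_lc_ll^j=0$ for $0\le j<J$. The prior draws independent vectors $W_l,\tilde W_l\sim N(0,I_q/q)$. For $\tau\in[-1,1]$ and $T=y-w'x_H$, let
\[
\tilde x=\eta\sum_{l=0}^J\Big[\big(\sqrt{1+\tau c_l}\,T+\sqrt l\,\zeta_l\big)W_l+\sqrt l\,\tilde\zeta_l\tilde W_l\Big]+Z .
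\]
Here $\zeta_l,\tilde\zeta_l,Z$ are standard normal and are drawn afresh for each observation. The two priors correspond to $\tau=\pm1$.

Collect the $W_l,\tilde W_l$ in a $q\times(2J+2)$ matrix $W$. Given $W$ and $T$, $\tilde x\sim N(\nu T,S)$, where $\nu=Wv$ and $S=I+W\Lambda W'$ for a constant vector $v$ and a constant diagonal matrix $\Lambda$. Put $Q=\nu'S^{-1}\nu$. Completing the square shows that the error variance is $1/(1+Q)$, and that the coefficients on $x_H$ and $\tilde x$ are $Qw/(1+Q)$ and $S^{-1}\nu/(1+Q)$.

Now $S^{-1}\nu=W(I+\Lambda W'W)^{-1}v$ and $W'W\to I$ in probability. The entries of $W$ are at most $C\sqrt{\log n/q}$ in absolute value wpa1. This gives the bound on $b$ and, for small $\eta$, the bound on $\Sigma$. It also gives
\[
Q\stackrel{p}{\to}\eta^2\sum_l\frac{1+\tau c_l}{1+\eta^2l}.
\]
The limit is strictly increasing in $\tau$, because $\sum_lc_l/(1+\eta^2l)=2^{-J}\int_0^1(1-x^{\eta^2})^Jdx>0$. As $\alpha'b=\|\alpha\|_{(n)}Q/(1+Q)$, we obtain $z_-<z_+$.

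It remains to bound the distance. Stack the observations, so that $T,\zeta_l,\tilde\zeta_l\in\R^n$ and $\tilde X,Z\in\R^{n\times q}$. Condition on $T$, which satisfies $\|T\|_2^2\le4n$ wpa1. Let $f_\tau$ be the mixture density of $\tilde X$. For $\Xi\in\R^{n\times q}$ put $A=\Xi\Xi'/q$ and $A_l=(I+\eta^2lA)^{-1}$. Integrating first over $W$ and then over $\zeta_l,\tilde\zeta_l$ gives
\[
\hat f_\tau(\Xi)=e^{-\|\Xi\|_F^2/2}\prod_l\det(A_l)\exp\{-\tfrac12\eta^2(1+\tau c_l)T'AA_lT\}.
\]
Since $A_l=\sum_{j<J}(-\eta^2lA)^j+(-\eta^2lA)^JA_l$, there are constants $c_l'$ with
\begin{align*}
\partial_\tau\hat f_\tau(\Xi)&=\sum_lc_l'\,(T'A^{J+1}A_lT)\,\hat f_\tau(\Xi)\\
&=\sum_lc_l'\,E\Big[(\tilde\zeta_l'T)\,(T'A^{J+1}\tilde\zeta_l)\,e^{-\|\Xi\|_F^2/2}\,e^{\ii\langle\Xi,\tilde X-Z\rangle}\Big].
\end{align*}
The second equality uses $E[\zeta\zeta'e^{-\eta^2l\zeta'A\zeta/2}]=A_lEe^{-\eta^2l\zeta'A\zeta/2}$.

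The function $\Xi\mapsto T'A^{J+1}\zeta$ is a homogeneous polynomial of degree $2J+2$. Writing out the matrix product gives a coefficient tensor with squared Frobenius norm $\|T\|_2^2\|\zeta\|_2^2\,n^Jq^{-J-1}$. The factor $e^{\ii\langle\Xi,\tilde X-Z\rangle}$ is a translation. Lemma \ref{herm} and $E|\zeta'T|\|\zeta\|_2\le\sqrt n\|T\|_2$ therefore yield
\[
\int|f_1-f_{-1}|\le C\|T\|_2^2(n/q)^{(J+1)/2}\le Cn^{1-\epsilon(J+1)/2}\to0 .\qedhere
\]
\end{proof}

\subsection*{Appendix B}

\begin{proof}[Proof of Theorem \ref{thm1}]
By (\ref{sn2}), $\|D^{-1}X'u/n\|_\infty\le\lambda_n/2$ wpa1. We claim that wpa1
\begin{equation}\label{re}
\|Xv\|_n^2\ge\|v\|_2^2/(2C_0)-\epsilon_n\|Dv\|_1^2\quad\text{for all }v,\qquad\text{where } s\epsilon_n\to0 .
\end{equation}
If $s\lambda_0\to0$, this follows from (\ref{sn2}), which gives $|\hat\Sigma_{jk}-\Sigma_{jk}|\le C\lambda_0D_jD_k$ for all $j,k$ wpa1.

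Under (\ref{dir}) we use two results of Oliveira (2016). His lower tail bound concerns i.i.d.\ vectors in $\R^k$ with $\|v'x\|_{L^4}\le C\|v'x\|_{L^2}$ for all $v$. It states that $\hat\Sigma\succeq(1-C'\sqrt{(k+t)/n})\Sigma$ with probability at least $1-2e^{-t}$, where $C'$ depends only on $C$. Take $k=\lfloor cn/\log p\rfloor$ and $t=2k\log p$. A union bound over supports gives $v'\hat\Sigma v\ge v'\Sigma v/2$ for all $k$-sparse $v$ wpa1. His transfer principle states that this event implies
\[
v'\hat\Sigma v\ge v'\Sigma v/2-\Big(\sum_j\hat\Sigma_{jj}^{1/2}|v_j|\Big)^2\Big/(k-1)\quad\text{for all }v.
\]
As $\hat\Sigma_{jj}\le D_j^2$, (\ref{re}) holds with $\epsilon_n=C\lambda_0^2$.

Consider (\ref{cl}) with any weights in $(0,1]$ that equal one outside a set $T\supseteq S_0$. Let $v$ be the estimation error and $d_T^2=\sum_{j\in T}D_j^2$. Comparing the objective with its value at $\beta_0$ gives
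\[
\|Xv\|_n^2+\lambda_n\|Dv\|_1\le4\lambda_n\|Dv_T\|_1\le4\lambda_nd_T\|v\|_2 .
\]
If $d_T^2=O_p(s)$, then (\ref{re}) gives $\|Xv\|_n^2\ge\|v\|_2^2/(4C_0)$ wpa1. Hence $\|v\|_2\le16C_0\lambda_nd_T$ and $\|Dv\|_1\le64C_0\lambda_nd_T^2$.

For $\hat\beta_L$ take $T=S_0$ and use $ED_j^2\le1+C_0^2$. For $\hat\beta$ take $T=S_0\cup\{j:|\hat\beta_{L,j}|>\lambda_{prec}D_j\}$, for which $d_T^2\le d_{S_0}^2+\|D(\hat\beta_L-\beta_0)\|_1/\lambda_{prec}=O_p(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
{\bf Step 1}. We show that $g^*=X\Theta\alpha$ satisfies (\ref{prog}) wpa1. The second constraint follows from (\ref{mz}) with $q=r/4$. The first then follows from (\ref{sn2}), since $EX'g^*/n=\alpha$. For the third, $(\alpha'x_i)g_i^*$ has mean one and $L^{4/3}$-norm at most $C\kappa_n$. By (\ref{mz}), its average is $1+O_p(\kappa_nn^{-1/4})=1+o_p(1)$.

Thus $\hat g$ satisfies (\ref{prog}) and $\|\hat g\|_n\le\|g^*\|_n$ wpa1. By (\ref{dec}) and Theorem \ref{thm1},
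\begin{equation}\label{lin}
\sqrt n(\hat b-\alpha'\beta_0)=\hat g'u/\sqrt n+O_p(\kappa_ns\log p/\sqrt n).
\end{equation}

{\bf Step 2}. Let $V_n=\|\hat g\sigma\|_n^2$, where $\sigma=(\sigma_i)$ and products of vectors are entrywise. We show that $1/V_n=O_p(1)$. Under b)(i), the third constraint gives $V_n\ge1/(4C_0\|X\alpha\|_n^2)$, and $E\|X\alpha\|_n^2\le C_0$.

Under b)(ii), minimality of $\hat g$ and the first constraint give
\[
\|\hat g-g^*\|_n^2\le2\alpha'\Theta X'(g^*-\hat g)/n\le4\kappa_n\lambda_n\|D\Theta\alpha\|_1=O_p(\kappa_n\lambda_0\|\Theta\alpha\|_1).
\]
By H\"older's inequality and b)(ii),
\[
\|(\hat g-g^*)\sigma\|_n\le\|\sigma\|_{n,r}\|\hat g-g^*\|_n^{1-4/r}(2\kappa_n)^{4/r}=o_p(1).
\]
By (\ref{mz}) with $q=r/4$, $\|g^*\sigma\|_n^2-V_\alpha=O_p(\kappa_n^2n^{-\min(1-4/r,1/2)})=o_p(1)$. Hence $V_n=V_\alpha+o_p(1)$.

{\bf Step 3}. Given $X$, the variables $\hat g_iu_i$ are independent and centred, and
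\[
\frac1{n^2}\sum_i\hat g_i^4E(u_i^4|x_i)\le\frac{\kappa_n^4}n\max_iE(u_i^4|x_i)=O_p(\kappa_n^4n^{4/r-1})=o_p(1).
\]
Lyapounov's theorem, applied conditionally, gives $\hat g'u/\sqrt{nV_n}\stackrel{d}{\to}N(0,1)$. Chebyshev's inequality gives $\|\hat gu\|_n^2=V_n+o_p(1)$. Next, by the definition of $D$ and the triangle inequality for $\|\cdot\|_{n,4}$,
\[
\big|\hat\sigma-\|\hat gu\|_n\big|\le\|\hat g\|_{n,4}\|X(\hat\beta-\beta_0)\|_{n,4}\le\kappa_n\|D(\hat\beta-\beta_0)\|_1=o_p(1).
\]
So $\hat\sigma=\sqrt{V_n}+o_p(1)$. Together with (\ref{lin}), Step 2 and P\'olya's theorem, this proves the first two claims. The last follows from $V_n\le\bar\sigma^2\|g^*\|_n^2=\bar\sigma^2\alpha'\Theta\alpha+O_p(\kappa_n^2/\sqrt n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(i)]
Let $\varepsilon=(1-2\delta)/2$, let $k,q$ be as in Lemma \ref{hide}, and fix a small $c_1=c_1(a,\delta)>0$. For large $n$ we have $s^2\le q$. By (\ref{lecam}), it suffices to treat each term of (\ref{rate}) separately.

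{\bf Step 1}. Let $K=O(\log s)$ be a positive integer. Let $t\in[0,\infty)^q$ vanish on the first $k$ coordinates and satisfy
\begin{equation}\label{adm}
\|t\|_2\le c_1\rho,\qquad3\sqrt K\|t\|_1\le k,\qquad e^{-K/4}\|t\|_2\le c_1 .
\end{equation}
Put $t_j^0=c_1\rho\alpha_j/\|\alpha\|_{(k)}$ for $j\le k$ and $t^0_j=0$ otherwise. Use Lemma \ref{imit} with $\bar t=t$, and set
\[
\theta^\pm=\pm t^0+\theta(\pm t),\qquad d=(1-1/\rho)(t^0+t),\qquad\mu=c_1\rho\|\alpha\|_{(k)}+\alpha't .
\]
We check the conditions of Lemma \ref{hide}. First, $\|d\|_2\le2c_1s\log p/\sqrt n$. By Chebyshev's inequality, $\|\theta^\pm\|_0\le3k$ wpa1. Also $E\|\theta^\pm\|_2^2\le2c_1^2\rho^2+Kk=o(n)$. The variable $\pm\alpha'\theta^\pm$ has mean $\mu$ and variance at most $K^{3/2}\alpha_k\mu$. This is $o(\mu^2)$, because $\mu\ge c_1\sqrt k\alpha_k$.

Finally, $\|t^0+t-d\|_2\le2c_1$, and a shift of this size moves the law of $\xi$ by at most $c_1$. By (\ref{imitTV}) with $U=I$, each of $\theta^\pm\mp d+\xi$ is thus within distance $3c_1$ of $\theta(0)+\xi$. Hence $\mu/(8\sqrt n)$ is $\varepsilon$-hidden.

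{\bf Step 2}. If $m=s$, take $t=0$, which gives $\mu\ge c_1\rho\|\alpha\|_{(m)}/3$. If $m>s$, then $\rho^2\le s$ and $m\rho^2\log(e\rho)\le s^2$. Take $K=\lceil4\log(e\rho)\rceil$ and $t_j=c_1\rho\alpha_j/\|\alpha\|_{(m)}$ for $k<j\le m$, with $t_j=0$ otherwise. Since $\|t\|_1\le c_1\rho\sqrt m$, (\ref{adm}) holds. Moreover $\mu\ge c_1\rho\|\alpha\|_{(m)}$.

{\bf Step 3}. Let $m<h\le s^2$ and $L_h=\log(es^2/h)$. Take $K=\lceil2L_h\rceil$ and $t_j=c_1s/(h\sqrt{L_h})$ for $k<j\le h$, with $t_j=0$ otherwise. The function $x\log(es^2/x)$ increases on $(0,s^2]$, and $h>s^2/(\rho^2\log(e\rho))$. Hence $hL_h\ge s^2/\rho^2$, and (\ref{adm}) holds. Moreover $\mu\ge\frac45c_1s\alpha_h\ell(h/s^2)$.

{\bf Step 4}. Let $s^2<h\le p$, $h'=h\wedge q$ and $y=\sqrt{\log(1+h'/s^2)}$, so that $y\asymp\ell(h/s^2)$. Let $\theta_j^\pm$, $j\le h'$, independently equal $\pm y$ with probability $c_1k/h'$ and zero otherwise. Let the other entries and $d$ be zero. The $\chi^2$-divergence of $\theta^\pm+\xi$ from $\xi$ is
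\[
\big(1+(c_1k/h')^2(e^{y^2}-1)\big)^{h'}-1\le e^{c_1^2}-1 .
\]
Wpa1, $c_1k/2\le\|\theta^\pm\|_0\le k$. Then $\|\theta^\pm\|_2^2\le s\log p$ and $\pm\alpha'\theta^\pm\ge c_1k\alpha_hy/2$. Lemma \ref{hide} applies and gives the remaining terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(ii)]
We may assume $\epsilon<a/2$. If $s\le n^{1/2+\epsilon}$ or $p\ge n^3$, part (i) applies with another value of $a$. Otherwise $cn/\log^3n\le m\le n$. Using $\alpha_j\le\|\alpha\|_{(n)}/\sqrt m$ for $j>m$, we get
\[
R(\alpha)\le C(\log n)^2s\|\alpha\|_{(n)}/\sqrt n .
\]
Let $q$ be as in Lemma \ref{dense}, and put $\gamma=c_1s/(\sqrt{nq}\log n)$ for a small $c_1>0$. It suffices to show that a constant multiple of $\gamma\|\alpha\|_{(n)}$ is $0$-hidden.

Take the priors of Lemma \ref{dense}, conditioned on the events stated there. Replace each response $y$ by $\gamma y$ plus independent $N(0,1/2)$ noise. The resulting data $(X,Y^\circ)$ follow a regression with coefficient vector $\gamma b$ and error variance $\sigma^2\in[1/2,1]$. Their mixture laws are still at distance $o(1)$.

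Apply Lemma \ref{imit} with $K=\lceil8\log n\rceil$, $\bar t=3\sqrt n\gamma\bar b$ and $t=3\sqrt n\gamma b$. Keep $\Sigma$ and $\sigma^2$, but replace the coefficient vector by $\beta_0=\theta(t)/(3\sqrt n)$. For small $c_1$ we have $3\sqrt K\|\bar t\|_1\le s/2$, so the new law is in $\cG$ wpa1.

Wpa1 the columns of $U=X/(3\sigma\sqrt n)$ have norm at most one. Apply (\ref{imitTV}) conditionally on $(X,b,\sigma)$. The new data are then within distance $2e^{-K/4}\|\bar t\|_1+o(1)=o(1)$ of
\[
\big(X,\ Y^\circ+X\theta(0)/(3\sqrt n)\big).
\]
The law of $\theta(0)$ depends only on $K$ and the non-random vector $\bar t$. The two new mixture laws are therefore at distance $o(1)$.

Given $b$, $\alpha'\theta(t)$ has mean $3\sqrt n\gamma\,\alpha'b$ and variance at most
\[
K^{3/2}\sum_j\alpha_j^2\bar t_j\le K^{3/2}\big(3\sqrt n\gamma\|\alpha\|_{(n)}^2+s\alpha_n^2\big)=o\big(n\gamma^2\|\alpha\|_{(n)}^2\big).
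\]
Here we used $s\alpha_n^2\le\|\alpha\|_{(n)}^2$ and $\sqrt n\gamma\ge cn^{\epsilon/2}/\log n$. Hence $\alpha'\beta_0=(z_\pm+o_p(1))\gamma\|\alpha\|_{(n)}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}(i)]
On $\cP$, with $\kappa_n=2C_0^2$, the derivation of (\ref{lin}) only needs $s\lambda_0^2\to0$. The first term in (\ref{lin}) has variance at most $C_0\kappa_n^2$. Apply this to $\alpha_{\{1,\dots,m\}}/\|\alpha\|_{(m)}$. We obtain an estimator of $\sum_{j\le m}\alpha_j\beta_{0,j}$ with error $O_p(\rho\|\alpha\|_{(m)}/\sqrt n)$. By Theorem \ref{thm1}, $\sum_{j>m}\alpha_j\hat\beta_j$ has error $O_p(\alpha_{m+1}s\lambda_0)$.

These bounds are uniform, so an interval centred at the sum of the two estimators, with a large enough multiple of the bounds as its length, is honest. The second inequality follows from $\ell((m+1)/s^2)\ge1/\sqrt{\log(es)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
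Sufficiency follows from Theorem \ref{thm2}. Suppose (\ref{sharp}) fails. Since $h\ge1$, we have $\log p=o(\sqrt n)$. Decreasing $s$ shrinks $\cG$, so along a subsequence we may assume that $s\log p/\sqrt n$ has a finite positive limit. Then $s\to\infty$, $h=o(s^2)$ and $p\ge s^{2+a}$.

Choose $K\to\infty$ with $K\le\log s$ and $Kh=o(s^2)$. Repeat Step 1 of the proof of Theorem \ref{thm3}(i) with $d=t^0+t=c_1\alpha$, where $t^0$ contains the first $k$ entries and $c_1$ is small. We have $3\sqrt K\|t\|_1\le3c_1\sqrt{Kh}\le k$, and $\Var(\alpha'\theta^\pm)\le c_1K^{3/2}/\sqrt k\to0$. The total variation distance is at most $4c_1e^{-K/4}\to0$. So $\tau=c_1/(8\sqrt n)$ is $0$-hidden with $x_0=0$.

If $\tilde b,\tilde\sigma$ existed, the event $\{\tilde b\le-\tau\}$ would have probability at least $1/2-o(1)$ under the $-$ mixture. Under the $+$ mixture its probability would be at most $\Phi(-c_1/(4C))+o(1)$. This is a contradiction.
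\end{proof}

\subsection*{Appendix C}

We prove Theorem \ref{thm4}(ii). The first $m$ coordinates are treated as in part (i). With $\Gamma=\max_{j>m}\alpha_j\ell(j/s^2)$, it remains to estimate $\sum_{j>m}\alpha_j\beta_{0,j}$ with error $O_p(s\Gamma/\sqrt n)$. Note that $\alpha_j\le\Gamma\sqrt{\log(es)}$ for $j>m$.

Split the sample into halves. Compute $\hat\beta$ on the first half, and let $\tilde\beta$ keep its $s$ largest entries in absolute value. Then $v=\beta_0-\tilde\beta$ is $2s$-sparse and $\|v\|_2\le2\|\hat\beta-\beta_0\|_2=O_p(\sqrt s\lambda_0)$. From here on $X,Y,u$ and $n$ refer to the second half, which changes the growth conditions only by constants. Put
\[
\theta=\sqrt nv,\qquad\mu=Xv,\qquad\hat u=Y-X\tilde\beta=\mu+u,\qquad\zeta=n^{-a/8}.
\]
We construct $\hat\theta_j$ with $\sum_{j>m}\alpha_j(\hat\theta_j-\theta_j)=O_p(s\Gamma)$. The required estimator is then $\sum_{j>m}\alpha_j(\tilde\beta_j+\hat\theta_j/\sqrt n)$. All coordinate indices are understood to be at most $p$.

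\medskip\noindent{\bf Step 1: weights.}
Fix an even integer $K_0\ge24/a$. Put $C_1=C_0^8+1$ and $C_2=C_0\sqrt{C_1}$. Choose, as a measurable function of $X$, an $n\times p$ matrix $G$ with columns $g_j$ such that
\begin{gather}
\max_jn\sum_ig_{ij}^4\le C_1,\qquad\max_{j\le s^3}\sum_{l\le s^3}(g_j'g_l)^{K_0}\le(3C_0)^{K_0},\label{G12}\\
|y'(G'X/\sqrt n-I_p)z|\le\zeta^2\|y\|_2\|z\|_2\quad\text{for all $2s$-sparse }y,z .\label{G3}
\end{gather}
If there is no such matrix, take $G=0$. We show that $X\Theta/\sqrt n$ qualifies wpa1.

By (\ref{mz}), Markov's inequality and a union bound, with probability $1-O(p^2n^{-r/8})\to1$ the first bound in (\ref{G12}) holds and every entry of $\Theta\hat\Sigma\Theta-\Theta$ is at most $n^{-1/4}$ in absolute value. The second bound follows, because the rows of $\Theta$ have $\ell_2$-norm at most $C_0$ and $s^3n^{-K_0/4}\le1$.

For (\ref{G3}), let $\chi_i=(x_i',x_i'\Theta)'$ and $T=n^{a/8}$. Then $P(\|\chi_1\|_\infty>T)\le CpT^{-r}\le Cn^{-2}$. Replace $\chi_i$ by zero when $\|\chi_i\|_\infty>T$. Wpa1 this does not change the sample. By (\ref{dir}), it changes $E\chi_1\chi_1'$ by $O(1/n)$ in operator norm.

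Let $[A]$ be the largest operator norm of a principal submatrix of $A$ of size at most $4s$. We use the inequality of Rudelson and Vershynin (2008); see Foucart and Rauhut (2013, Lemma 12.36). For fixed vectors $\chi_i\in\R^{2p}$ with entries bounded by $T$, independent random signs $\varepsilon_i$ and $4s\le n$, it states that
\[
E\Big[\sum_i\varepsilon_i\chi_i\chi_i'\Big]\le CT\sqrt s\,\log(2s)\sqrt{\log p\,\log n}\ \Big[\sum_i\chi_i\chi_i'\Big]^{1/2}.
\]
By symmetrization, $e_n=E[n^{-1}\sum_i\chi_i\chi_i'-E\chi_1\chi_1']$ satisfies $e_n\le Cn^{-3a/8}(\log n)^2(e_n+C)^{1/2}$. Hence $e_n=o(\zeta^2)$, which gives (\ref{G3}) wpa1.

\medskip\noindent{\bf Step 2: the estimator.}
For $j>s^3$ let $\hat\theta_j=g_j'\hat u\,1\{|g_j'\hat u|>2C_3\sqrt{\log j}\}$, with $C_3$ a large constant. For $j\in\mathcal J=\{j:m<j\le s^3\}$ put
\[
L_j=1+|\log(j/s^2)|,\qquad\omega_j^2=\frac{L_j}{2K_0C_2},\qquad
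K_j=\begin{cases}K_0,&j\le s^2,\\K_0\lceil L_j\rceil,&j>s^2,\end{cases}\qquad b_j=\frac{K_j}{\omega_j}.
\]
Then $b_j\asymp\ell(j/s^2)$, so $\alpha_jb_j\le C\Gamma$. Also $L_j\le\log(es)$. Let $\Delta_j$ be the measure of Lemma \ref{bern} for $(K_j,\omega_j)$, and define
\[
\Lambda_jP=P'(0)-b_j\int P\,d\Delta_j,\qquad P_j(t)=\prod_{i=1}^n(1+\ii tg_{ij}\hat u_i),\qquad\hat\theta_j=-\ii\Lambda_jP_j .
\]
Since $\Delta_j$ is odd, $\hat\theta_j$ is real. We have $\Lambda_jt^k=0$ for $k\le K_j$, and $|\Lambda_jt^k|\le b_j\omega_j^k$ for $k>K_j$.

\medskip\noindent{\bf Step 3: preliminary bounds.}
Write $G'\mu=\theta+d$. By (\ref{G3}), wpa1 every set of $2s$ entries of $d$ has $\ell_2$-norm at most $\zeta^2\|\theta\|_2\le\zeta\sqrt s$. Let $B$ consist of the support of $\theta$ and the indices of the $s$ largest $|d_j|$. Since $v$ is independent of $X$, (\ref{dir}) gives $\|\mu\|_{n,4}^2=O_p(s\lambda_0^2)=o_p(\zeta^2)$. So wpa1
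\begin{equation}\label{pre}
|B|\le3s,\qquad\sum_{j\in B}|d_j|\le3s\zeta,\qquad\max_{j\notin B}|g_j'\mu|\le\zeta,\qquad\max_j\sum_ig_{ij}^2\mu_i^2\le\zeta^2 .
\end{equation}
In particular $\sum_{j\in B,\,j>m}\alpha_j|d_j|=o(s\Gamma)$. From now on we condition on the first half of the sample and on $X$, on the event that (\ref{G12})--(\ref{pre}) hold.

Let $c_{jl}=\sum_ig_{ij}g_{il}\sigma_i^2$. By (\ref{G12}), for large $n$,
\begin{equation}\label{cjl}
\sum_i|g_{ij}g_{il}|\sigma_i^2\le C_2,\qquad\sum_i(g_{ij}g_{il}\sigma_i^2)^2\le C/n\le\zeta^4 .
\end{equation}
We have $0\preceq(c_{jl})\preceq C_0G'G$. By the Schur product theorem, entrywise powers preserve this ordering. Hence (\ref{G12}) gives
\begin{equation}\label{schur}
\big\|(c_{jl}^{K_0})_{j,l\in\mathcal J}\big\|_{\mathrm{op}}\le C .
\end{equation}
By independence of the errors, for complex $t,t'$,
\[
\Pi_{jl}(t,t'):=EP_j(t)P_l(t')=\prod_i(1+w_i),\qquad w_i=\ii tg_{ij}\mu_i+\ii t'g_{il}\mu_i-tt'g_{ij}g_{il}(\mu_i^2+\sigma_i^2).
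\]

\medskip\noindent{\bf Step 4: coordinates in $\mathcal J\setminus B$.}
Let $j,l\in\mathcal J\setminus B$ and $|t|,|t'|\le1/\zeta$. By (\ref{pre}) and (\ref{cjl}), $|\sum_iw_i|\le3+|tt'c_{jl}|$ and $\sum_i|w_i|^2\le16$. Since $|1+w|\le\exp(\mathrm{Re}\,w+|w|^2/2)$, we get
\[
|\Pi_{jl}(t,t')|\le\exp(11+|tt'c_{jl}|).
\]
Put $y_{jl}=\max(|c_{jl}|/C_2,\zeta)\le1$. Apply Cauchy's estimate to the coefficients of $\Pi_{jl}$ on the circles $|t|=e\omega_j/\sqrt{y_{jl}}$ and $|t'|=e\omega_l/\sqrt{y_{jl}}$. These radii are at most $1/\zeta$ for large $n$. On the circles, $|tt'c_{jl}|\le4C_2(\omega_j^2+\omega_l^2)\le(L_j+L_l)/4$.

Now $E\hat\theta_j\hat\theta_l=-(\Lambda_j\otimes\Lambda_l)\Pi_{jl}$, and $\sum_{k>K_j}(\sqrt y/e)^k\le y^{K_0/2}e^{-K_j}$ for $0\le y\le1$. Therefore
\[
|E\hat\theta_j\hat\theta_l|\le e^{11}y_{jl}^{K_0}b_jb_l\epsilon_j\epsilon_l,\qquad\epsilon_j=\exp(L_j/4-K_j).
\]
We have $y_{jl}^{K_0}\le(c_{jl}/C_2)^{K_0}+\zeta^{K_0}$ and $|\mathcal J|\zeta^{K_0}\le1$. So (\ref{schur}) gives
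\[
E\Big(\sum_{j\in\mathcal J\setminus B}\alpha_j\hat\theta_j\Big)^2\le C\Gamma^2\sum_j\epsilon_j^2\le C\Gamma^2\Big(\sum_{j\le s^2}(s^2/j)^{1/2}+\sum_{j>s^2}(s^2/j)^2\Big)\le Cs^2\Gamma^2 .
\]
As $\theta_j=0$ outside $B$, these coordinates contribute $O_p(s\Gamma)$.

\medskip\noindent{\bf Step 5: coordinates in $B'=\mathcal J\cap B$.}
Here we use the decomposition
\[
\hat\theta_j-\theta_j=d_j+g_j'u+\ii b_j\int P_j\,d\Delta_j .
\]
The first term was bounded in Step 3. By (\ref{schur}), $\sum_{j,l\in B'}c_{jl}^{K_0}\le Cs$. H\"older's inequality then gives
\begin{equation}\label{hol}
\sum_{j,l\in B'}|c_{jl}|\le Cs^{2-1/K_0}.
\end{equation}
So $\sum_{B'}\alpha_jg_j'u$ has mean zero and variance at most $C\Gamma^2\log(es)s^{2-1/K_0}=o(s^2\Gamma^2)$.

For the third term, let $\omega=\max_{\mathcal J}\omega_j$ and $t,t'\in[-\omega,\omega]$. By (\ref{pre}), $|EP_j(t)|\le e^{\omega^2\zeta^2/2}\le2$. Hence $\ii\sum_{B'}\alpha_jb_j\int P_jd\Delta_j$ has mean $O(s\Gamma)$. To bound its variance, write
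\[
\Pi_{jl}(t,t')=EP_j(t)\,EP_l(t')\prod_i(1+w_i'),\qquad w_i'=\frac{-tt'g_{ij}g_{il}\sigma_i^2}{(1+\ii tg_{ij}\mu_i)(1+\ii t'g_{il}\mu_i)} .
\]
The reciprocal of the denominator has modulus at most one and lies within $2\omega\zeta$ of one. By (\ref{cjl}), for large $n$ all $|w_i'|\le1/2$ and
\[
\Big|\sum_i\log(1+w_i')\Big|\le\omega^2(|c_{jl}|+2C_2\omega\zeta)+\omega^4\zeta^4\le\omega^2|c_{jl}|+\sqrt\zeta .
\]
Hence
\[
|\Pi_{jl}(t,t')-EP_j(t)EP_l(t')|\le Ce^{C_2\omega^2}\big(\omega^2|c_{jl}|+\sqrt\zeta\big).
\]
Now $e^{C_2\omega^2}\le(es)^{1/(2K_0)}$ and $\sqrt\zeta\le s^{-1/K_0}$. By (\ref{hol}), the variance is at most $C\Gamma^2\log(es)s^{2-1/(2K_0)}=o(s^2\Gamma^2)$.

\medskip\noindent{\bf Step 6: coordinates $j>s^3$.}
By (\ref{G12}), $\sum_ig_{ij}^2u_i^2\le\sqrt{C_1}\|u\|_{n,4}^2$. Apply Lemma \ref{sn} with $t=2\log j$, and recall that $\|u\|_{n,4}\le2C_0$ wpa1. Since $\sum_{j>s^3}j^{-2}\to0$, wpa1 $|g_j'u|\le C_3\sqrt{\log j}$ for all $j>s^3$.

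On this event $\hat\theta_j=\theta_j=0$ for $j\notin B$, and $|\hat\theta_j-\theta_j|\le|d_j|+3C_3\sqrt{\log j}$ for $j\in B$. Since $\log j\le3\ell(j/s^2)^2$ for $j>s^3$, these coordinates contribute $O(s\Gamma)$. Steps 4--6 together complete the proof.\qed

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Athey, S., G. Imbens and S. Wager (2018). Approximate residual balancing: debiased inference of average treatment effects in high dimensions. \emph{J. R. Stat. Soc. B} 80.

Belloni, A., D. Chen, V. Chernozhukov and C. Hansen (2012). Sparse models and methods for optimal instruments with an application to eminent domain. \emph{Econometrica} 80.

Cai, T., T. T. Cai and Z. Guo (2021). Optimal statistical inference for individualized treatment effects in high-dimensional models. \emph{J. R. Stat. Soc. B} 83.

Cai, T. T. and Z. Guo (2017). Confidence intervals for high-dimensional linear regression: minimax rates and adaptivity. \emph{Ann. Statist.} 45.

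Cai, T. T. and J. Jin (2010). Optimal rates of convergence for estimating the null density and proportion of nonnull effects in large-scale multiple testing. \emph{Ann. Statist.} 38.

Cai, T. T. and M. Low (2011). Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. \emph{Ann. Statist.} 39.

Caner, M. and A. B. Kock (2018). Asymptotically honest confidence regions for high dimensional parameters by the desparsified conservative Lasso. \emph{J. Econometrics} 203. arXiv:1410.4208.

Collier, O., L. Comminges and A. Tsybakov (2017). Minimax estimation of linear and quadratic functionals on sparsity classes. \emph{Ann. Statist.} 45.

Foucart, S. and H. Rauhut (2013). \emph{A Mathematical Introduction to Compressive Sensing}. Birkh\"auser.

Javanmard, A. and A. Montanari (2014). Confidence intervals and hypothesis testing for high-dimensional regression. \emph{J. Mach. Learn. Res.} 15.

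Kotekal, S. and C. Gao (2025). Optimal estimation of the null distribution in large-scale inference. \emph{IEEE Trans. Inform. Theory} 71.

Oliveira, R. I. (2016). The lower tail of random quadratic forms with applications to ordinary least squares. \emph{Probab. Theory Related Fields} 166. See also arXiv:1312.2903.

Ren, Z., T. Sun, C.-H. Zhang and H. Zhou (2015). Asymptotic normality and optimalities in estimation of large Gaussian graphical models. \emph{Ann. Statist.} 43.

Rudelson, M. and R. Vershynin (2008). On sparse reconstruction from Fourier and Gaussian measurements. \emph{Comm. Pure Appl. Math.} 61.

van de Geer, S., P. B\"uhlmann, Y. Ritov and R. Dezeure (2014). On asymptotically optimal confidence regions and tests for high-dimensional models. \emph{Ann. Statist.} 42.

Verzelen, N. and E. Gassiat (2018). Adaptive estimation of high-dimensional signal-to-noise ratios. \emph{Bernoulli} 24.

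Voltarelli, L. and R. I. Oliveira (2026). Debiasing the Lasso under weaker tail assumptions. arXiv:2608.04800.

Xie, J. and D. Huang (2025). Minimax and adaptive estimation of general linear functionals under sparsity. arXiv:2509.25595.

Xie, J. and D. Huang (2026). Linear functional testing with general loadings in sparse regression: separation rates and computational barriers. arXiv:2605.21360.

Zhang, C.-H. and S. Zhang (2014). Confidence intervals for low dimensional parameters in high dimensional linear models. \emph{J. R. Stat. Soc. B} 76.

\endgroup
\end{document}
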